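\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\calO{\mathcal{O}}
\def\idm{\mathfrak{m}}
\def\con{\mathrm{con}}
\def\fp{\frac{1}{p}}
\def\Gcon{\Gamma_{\con}}
\def\GLcon{\Gamma^L_{\con}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{An elementary proof of descent\\ for morphisms of $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of de~Jong, extended by Kedlaya to crystals without connection,
says that restriction of $F$-crystals from $k[[t]]$ to $k((t))$ is fully
faithful. It implies Tsuzuki's full faithfulness conjecture for potentially
semistable overconvergent $(F,\nabla)$-crystals. We give a short proof of
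the theorem, for an arbitrary Frobenius lift, using only Weierstrass
preparation, Chevalley's lemma on complete local rings, and Cramer's rule.
\end{abstract}

Let $\Omega=\calO[[t]]$ be a lift of $k[[t]]$ to characteristic zero, and
let $\Gamma$ be the $p$-adic completion of $\Omega[t^{-1}]$. We give a new
proof of the main theorem of Kedlaya's paper \cite[Theorem~4.2]{descent}:
two $F$-crystals over $\Omega$ acquire no new morphisms over $\Gamma$. For
crystals with a nonsingular connection this is due to de~Jong
\cite[Theorem~9.1]{dJ}, who used it to extend homomorphisms of
$p$-divisible groups. Dropping the connection allows logarithmic poles, and
so yields Tsuzuki's conjecture \cite[Conjecture~2.3.2]{Ts} for potentially
semistable crystals. The statement without connection was also treated by
Messing and Zink \cite{MZ}. In \cite{frob}, Kedlaya pointed out a gap both
in \cite{MZ} and in his thesis, on which \cite{descent} is based, and gave
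a complete proof valid for every Frobenius lift.

These proofs all follow de~Jong's. They use the Dieudonn\'e--Manin
classification over the Witt vectors of $k((t))^{\mathrm{alg}}$, a
descending slope filtration over the overconvergent Witt vectors, and the
injectivity of a multiplication map on a tensor product of such rings. They
also need Dwork's trick and function theory on annuli, in order to descend
subobjects to $\Omega$, and a splitting theorem. The proof below needs none
of these, and uses no ring larger than $\Gamma[\fp]$.

We work in the module $\Gamma/\Omega$ of polar parts. The main step,
Lemma~\ref{key}, says that in a shortest linear relation among the
Frobenius iterates of a polar part, all coefficients but the first lie in
the maximal ideal of $\Gamma$. The theorem then follows by a contraction
argument. The plan of studying the span of the coordinates of a fixed
vector, and bounding its slopes, is de~Jong's: Lemma~\ref{key} is a scalar
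counterpart of \cite[Corollary~8.2]{dJ}, and the decomposition
\eqref{digits} is a finite form of the one behind
\cite[Proposition~8.1]{dJ}. What appears to be new is the proof of the bound
from Chevalley's lemma and a determinant, together with the observation
that in $\Gamma/\Omega$ no descent of subobjects is required.

Sections~\ref{sec:not}--\ref{sec:descent} contain the whole proof of the
theorem. Section~\ref{sec:pss} carries out the formal passage to
potentially semistable crystals.

\section{Notations}\label{sec:not}

Our symbols are those of \cite{descent}, with a few additions and slightly
weaker hypotheses.

\begin{list}{}{\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\setlength{\labelwidth}{0.75in}
\setlength{\leftmargin}{1in}
\setlength{\labelsep}{0.25in}}
\item[$k$, $q$]
A perfect field of characteristic $p>0$, and a power $q>1$ of $p$
\item[$\calO$, $\pi$]
A complete discrete valuation ring of characteristic $0$ with residue field
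$k$, and a uniformizer of it
\item[$\Omega$, $\idm$]
The ring $\calO[[t]]$ and its maximal ideal $(\pi,t)$
\item[$\Gamma$]
The ring of series $\sum_{i\in\mathbb{Z}}c_it^i$ with $c_i\in\calO$ and
$c_i\to0$ as $i\to-\infty$
\item[$\sigma$]
An endomorphism of $\Gamma$ lifting the $q$-th power map of $k((t))$, which
maps $\calO$ onto $\calO$ and $\Omega$ into $\Omega$
\item[$|\cdot|$]
The $\sigma$-invariant absolute value $\max_i|c_i|$ on $\Gamma[\fp]$; for a
matrix, the maximum over its entries
\item[$\ord a$]
The $t$-adic order of the reduction of $a\in\Omega$ modulo $\pi$ (infinite
if $\pi$ divides $a$)
\item[$Q$]
The $\Omega$-module $\Gamma/\Omega$, with the induced action of $\sigma$
\end{list}

An \emph{$F$-crystal} over a ring $R$ such as $\Omega$ or $\Gamma$ is a
finite free $R$-module with a $\sigma$-linear endomorphism $F$ whose matrix
is invertible over $R[\fp]$. Morphisms are linear maps commuting with $F$.

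By Weierstrass preparation, $\Omega[\fp]$ is a principal ideal domain whose
proper quotients have finite dimension over $\calO[\fp]$. As an
$\calO$-module, $Q$ consists of the series $\sum_{i<0}c_it^i$ with
$c_i\to0$. So $Q$ has no $\pi$-torsion, $\bigcap_m\pi^mQ=0$, and each
element of $Q/\pi^mQ$ is killed by a power of $t$.

Let $R$ be $\Omega$, $\Gamma$ or $Q$, and let $n\geq0$. Every $y\in R$ has
a unique expression
\begin{equation}\label{digits}
y=\sum_{j=0}^{q^n-1}t^j\,y_j^{\sigma^n}\qquad(y_j\in R).
\end{equation}
For $\Omega$ and $\Gamma$ this holds modulo $\pi$ because $k$ is perfect,
and lifts because both rings are $\pi$-adically complete and torsion-free.
It then passes to the quotient $Q$. Since $\pi^\sigma$ is a uniformizer of
$\calO$, uniqueness shows that $y\in\pi^mR$ if and only if every $y_j$ lies
in $\pi^mR$.

Finally, we need Chevalley's lemma \cite[Lemma~7]{Ch} in its version for
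modules. We include the usual proof.

\begin{prop}[Chevalley]\label{chev}
Let $R_1\supseteq R_2\supseteq\cdots$ be submodules of $\Omega^d$ with zero
intersection. For every $N$ there exists $m$ such that
$R_m\subseteq\idm^N\Omega^d$.
\end{prop}
\begin{proof}
Put $I_s=\idm^s\Omega^d$. As $\Omega^d/I_s$ has finite length, $R_m+I_s$
takes a constant value $S_s$ for large $m$, and $S_s=S_{s+1}+I_s$. Starting
from any $r_N\in S_N$, we can therefore choose $r_{s+1}\in S_{s+1}$ with
$r_{s+1}\equiv r_s\pmod{I_s}$ for all $s\geq N$. For every $m$, the limit
of the $r_s$ lies in $\bigcap_s(R_m+I_s)$, which equals $R_m$ by Krull's
intersection theorem. So the limit is zero and $r_N\in I_N$. Thus
$S_N=I_N$.
\end{proof}

\section{Frobenius relations}

We first show that an approximate relation among the $n$-th Frobenius
iterates of independent polar parts has coefficients of order large
compared with $q^n$. It is essential that the precision $m$ does not depend
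on $n$.

\begin{lemma}\label{approx}
Let $x_0,\dots,x_{d-1}\in Q$ be linearly independent over $\Omega$, and let
$N\geq1$. There exists $m$ such that, for all $n\geq0$ and all
$r_0,\dots,r_{d-1}\in\Omega$,
\[
\sum_i r_ix_i^{\sigma^n}\in\pi^mQ
\quad\Longrightarrow\quad
\ord r_i\geq Nq^n\ \text{ for all }i.
\]
\end{lemma}
\begin{proof}
The submodules $R_m=\{(r_i)\in\Omega^d:\sum_ir_ix_i\in\pi^mQ\}$ decrease
and have zero intersection. By Proposition~\ref{chev} we can choose $m$
with $R_m\subseteq\idm^N\Omega^d$. Given $n$ and the $r_i$, write
$r_i=\sum_jt^jr_{ij}^{\sigma^n}$ as in \eqref{digits}. Then
\[
\sum_ir_ix_i^{\sigma^n}
=\sum_{j=0}^{q^n-1}t^j\Bigl(\sum_ir_{ij}x_i\Bigr)^{\sigma^n}.
\]
If this lies in $\pi^mQ$, so does each inner sum. Hence every $r_{ij}$ lies
in $\idm^N$, so $\ord r_{ij}\geq N$ and $\ord r_i\geq Nq^n$.
\end{proof}

\begin{lemma}\label{key}
Let $x\in Q$ and $d\geq1$. Suppose that
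$x,x^\sigma,\dots,x^{\sigma^{d-1}}$ are linearly independent over $\Omega$,
and that
\[
a_0x+a_1x^\sigma+\cdots+a_dx^{\sigma^d}=0\qquad(a_i\in\Omega).
\]
Then $a_1,\dots,a_d$ are divisible by $\pi$.
\end{lemma}
\begin{proof}
Suppose not, and let $j\geq1$ be the largest index with
$a_j\notin\pi\Omega$. Put $\nu=\ord a_j$ and $x_i=x^{\sigma^i}$. Let $m$ be
given by Lemma~\ref{approx} for $x_0,\dots,x_{d-1}$ and $N=\nu+1$. Choose
$e\geq0$ such that $t^ex_0,\dots,t^ex_{j-1}\in\pi^mQ$, and then choose
$n\geq j$ with $q^n>e$.

Applying powers of $\sigma$ to the given relation, we get
\[
\sum_{i=0}^d a_i^{\sigma^h}x_{h+i}=0\qquad(0\leq h\leq n-j).
\]
Regard these equations as a square linear system in $x_j,\dots,x_n$. Its
matrix is $(a_{j+l-h}^{\sigma^h})_{0\leq h,l\leq n-j}$, where $a_i=0$ for
$i<0$ and $i>d$. By the choice of $j$ this matrix is triangular modulo
$\pi$, with diagonal entries $a_j^{\sigma^h}$. Since $j\geq1$, its
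determinant $\Delta$ satisfies
\[
\ord\Delta=\nu(1+q+\cdots+q^{n-j})\leq\nu q^n.
\]
The other $x_i$ occurring in the system are $x_0,\dots,x_{j-1}$ and
$x_{n+1},\dots,x_{n+d-j}$. So Cramer's rule for $x_n$ gives
$b_1,\dots,b_{d-j}\in\Omega$ with
\[
\Delta x_n+b_1x_{n+1}+\cdots+b_{d-j}x_{n+d-j}
\in\Omega x_0+\cdots+\Omega x_{j-1}.
\]
After multiplication by $t^e$, the left side lies in $\pi^mQ$. As
$d-j\leq d-1$, it is a combination of
$x_0^{\sigma^n},\dots,x_{d-1}^{\sigma^n}$, and Lemma~\ref{approx} yields
\[
(\nu+1)q^n\leq\ord(t^e\Delta)\leq e+\nu q^n.
\]
This contradicts $q^n>e$.
\end{proof}

\section{Descent of morphisms}\label{sec:descent}

The following statement contains \cite[Theorem~9.1]{dJ},
\cite[Theorem~4.2]{descent} and \cite[Theorem~1.2]{frob}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)]
Let $A$ be an invertible matrix over $\Omega[\fp]$. Every column vector
$\bv$ over $\Gamma[\fp]$ with $\bv=A\bv^\sigma$ has entries in
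$\Omega[\fp]$.
\item[(b)]
Base extension from $\Omega$ to $\Gamma$ is fully faithful on $F$-crystals.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $W$ be the $\Omega[\fp]$-submodule of $Q[\fp]$ spanned by the
images of the entries of $\bv$. We must show that $W=0$. The equations
$\bv^\sigma=A^{-1}\bv$ and $\bv=A\bv^\sigma$ show that the image $W^\sigma$
is contained in $W$ and spans $W$.

The torsion submodule $T$ of $W$ is stable under $\sigma$ and has finite
dimension over $\calO[\fp]$. By the uniqueness in \eqref{digits}, its
subspace $\sum_{j=0}^{q-1}t^jT^\sigma$ has dimension $q\dim T$. Hence
$T=0$, and $W$ is free.

Suppose that $W$ has rank $s>0$. Choose a basis $w_1,\dots,w_s$ lying in
$Q$, and write it as a column $\bw$. For each $n\geq0$ the $s$ entries of
$\bw^{\sigma^n}$ span $W$, so they too form a basis. Thus
\begin{equation}\label{iterate}
\bw=B_n\bw^{\sigma^n}
\end{equation}
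for a unique matrix $B_n$ over $\Omega[\fp]$. We claim that $|B_n|\to0$.

Fix $i$, and take a nontrivial relation
$\sum_{h=0}^da_hw_i^{\sigma^h}=0$ with $d$ minimal, so that
$1\leq d\leq s$. Scale it so that the $a_h$ lie in $\Omega$ and are not all
divisible by $\pi$. Lemma~\ref{key} gives $|a_h|\leq|\pi|$ for $h\geq1$,
and therefore $|a_0|=1$. For $n\geq s$, substitute
$\bw^{\sigma^h}=B_{n-h}^{\sigma^h}\bw^{\sigma^n}$ in the relation. Since
$\bw^{\sigma^n}$ is a basis, the $i$-th row of
$\sum_ha_hB_{n-h}^{\sigma^h}$ vanishes. This bounds the $i$-th row of
$B_n$, and letting $i$ vary we obtain
\[
|B_n|\leq|\pi|\max\{|B_{n-1}|,\dots,|B_{n-s}|\}\qquad(n\geq s).
\]
The claim follows.

In particular, some $B_n$ has entries in $\pi\Omega$. By \eqref{iterate},
if the $w_i$ all lie in $\pi^mQ$ then they all lie in $\pi^{m+1}Q$. So they
lie in $\bigcap_m\pi^mQ=0$, a contradiction.

(b) Let $F$ act on bases of two $F$-crystals over $\Omega$ by the matrices
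$A_1$ and $A_2$. A morphism over $\Gamma$ from the first to the second is a
matrix $X$ over $\Gamma$ with $X=A_2X^\sigma A_1^{-1}$. The linear map
$Y\mapsto A_2YA_1^{-1}$ is invertible over $\Omega[\fp]$, so by (a) the
entries of $X$ lie in $\Gamma\cap\Omega[\fp]=\Omega$. Faithfulness is
clear.
\end{proof}

Excluding torsion by comparing a module with its Frobenius pullback, as we
did for $T$, is a standard device; compare \cite[Proposition~4.3]{BMS}.

The theorem also holds when $k$ is imperfect and $\sigma$ is only an
endomorphism of $\calO$. Indeed, the completed direct limit $\calO'$ of
$\calO$ under $\sigma$ satisfies our hypotheses, and
$\Gamma\cap\calO'[[t]]=\Omega$. On the other hand, $A$ cannot be allowed a
pole at $t=0$. For $t^\sigma=t^q$, the series
$x=\sum_{n\geq0}p^nt^{-q^n}$ satisfies $x=px^\sigma+t^{-1}$ and is not even
overconvergent. Its shortest relation in $Q$ is $tx-ptx^\sigma=0$, in
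agreement with Lemma~\ref{key}.

\section{Potentially semistable crystals}\label{sec:pss}

As in \cite{descent}, we now take $k$ algebraically closed and $q=p$. Let
$\Gcon\subset\Gamma$ be the ring of series that converge on some annulus
$\rho\leq|t|<1$. In this section $\sigma$ is required to preserve $\Gcon$
rather than $\Omega$, and $\sigma_t$ denotes the lift with $t\mapsto t^p$.
An \emph{$(F,\nabla)$-crystal} is an $F$-crystal with a connection for
which $F$ is horizontal; its morphisms must also commute with $\nabla$.
Tsuzuki's conjecture asserts that base extension from $\Gcon$ to $\Gamma$
is fully faithful on these objects.

The definition of potential semistability rests on two standard
constructions. First, a finite extension $L$ of $k((t))$ lifts to rings
$\GLcon\subset\Gamma^L$, which have the same form as $\Gcon\subset\Gamma$
in any \emph{parameter} $u\in\GLcon$ lifting a uniformizer of $L$
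\cite[Section~2]{unip}. The ring $\GLcon$ is finite free over $\Gcon$ and
$\Gamma^L=\Gamma\otimes_{\Gcon}\GLcon$, so that
$\Gamma\cap\GLcon[\fp]=\Gcon$.

Second, the pullback of an $(F,\nabla)$-crystal $M$ over $\Gcon$ along a
map depends, after inverting $p$, only on the reduction of that map.
Precisely, let $g,h\colon\Gcon\to\GLcon$ be substitution maps which agree
on $\calO$ and lift the same finite embedding $k((t))\to L$. Put
$D=\nabla(t\frac{d}{dt})$ and $\delta=g(t)/h(t)-1$. Then the Taylor series
\begin{equation}\label{taylor}
g^*\bv\longmapsto
\sum_{n\geq0}\delta^n\,h^*\Bigl(\binom{D}{n}\bv\Bigr)
\end{equation}
defines a horizontal isomorphism $g^*M[\fp]\cong h^*M[\fp]$, and these
isomorphisms are transitive and compatible with further pullback. The
series converges, both $p$-adically and on an annulus, because $|\delta|<1$
and a connection with Frobenius structure is solvable at $1$; see
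\cite[Sections~17.2--17.3]{book}. In particular, \eqref{taylor} converts a
Frobenius structure for one lift into a Frobenius structure for any other.
The formula shows that a morphism over $\Gamma$ remains a morphism after
this conversion.

Call $M$ \emph{semistable over $(L,u)$} if $M\otimes\GLcon[\fp]$ has a
basis on which the Frobenius structure for $\sigma_u$ acts by an invertible
matrix $A$ over $\calO[[u]][\fp]$. Call it \emph{potentially semistable} if
this holds for some $(L,u)$. On such a basis the connection has at most a
logarithmic pole. Indeed, the matrix $G$ of $\nabla(u\frac{d}{du})$
satisfies
\[
G=pAG^{\sigma_u}A^{-1}-u\frac{dA}{du}A^{-1},
\]
so Theorem~\ref{main}(a), applied to the vector $(G,1)$, shows that $G$ has
entries in $\calO[[u]][\fp]$. We record the usual argument that
semistability survives base change.

\begin{lemma}\label{enlarge}
If $M$ is semistable over $(L,u)$, then it is semistable over $(L',z)$ for
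every finite extension $L'$ of $L$ and every parameter $z$ for $L'$.
\end{lemma}
\begin{proof}
Regard $M$ as a crystal over $\GLcon[\fp]$ for $\sigma_u$, with a basis as
in the definition. Choose $e\geq1$ and a unit $\epsilon$ of $\calO[[z]]$
with $u\equiv z^e\epsilon\pmod\pi$, and let $g$ be the $\calO$-linear
substitution $u\mapsto z^e\epsilon$. By \eqref{taylor} we may identify the
base extension of $M$ to $L'$ with $g^*M$. Its Frobenius structure for
$\sigma_z$ is the Taylor isomorphism
$(\sigma_z\circ g)^*M\cong(g\circ\sigma_u)^*M$ followed by $g^*F$.

The second map has matrix $g(A)$, which is invertible over
$\calO[[z]][\fp]$. For the first, we have
$\delta=\epsilon^{\sigma_z}/\epsilon^p-1\in\pi\calO[[z]]$. As $G$ has
entries in $\calO[[u]][\fp]$, each term of \eqref{taylor} is defined over
$\calO[[z]][\fp]$, and hence so is the $p$-adic sum. The same holds for the
inverse isomorphism, by symmetry.
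\end{proof}

\begin{cor}\label{pss}
Base extension from $\Gcon$ to $\Gamma$ is fully faithful on potentially
semistable $(F,\nabla)$-crystals.
\end{cor}
\begin{proof}
Let $f\colon M_1\otimes\Gamma\to M_2\otimes\Gamma$ be a morphism. By
Lemma~\ref{enlarge}, $M_1$ and $M_2$ are semistable over a common pair
$(L,u)$. Over $\Gamma^L[\fp]$, the map $f$ commutes with the Frobenius
structures for $\sigma_u$. So on bases as in the definition, its matrix
satisfies $X=A_2X^{\sigma_u}A_1^{-1}$ with $A_1$ and $A_2$ invertible over
$\calO[[u]][\fp]$. By Theorem~\ref{main}(a), $X$ has entries in
$\calO[[u]][\fp]\subset\GLcon[\fp]$. On bases of $M_1$ and $M_2$ over
$\Gcon$, the matrix of $f$ therefore has entries in
$\Gamma\cap\GLcon[\fp]=\Gcon$.
\end{proof}

Potential semistability is equivalent to quasi-unipotence in the sense of
Crew \cite{unip}; for the passage from unipotence to semistability, see
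also the proof of \cite[Theorem~5.1]{curve}. By the $p$-adic local
monodromy theorem \cite{An,mono,Me}, every $(F,\nabla)$-crystal over
$\Gcon$ is quasi-unipotent. With that theorem, which is used nowhere above,
Corollary~\ref{pss} gives Tsuzuki's conjecture in general, first proved in
\cite[Theorem~5.1]{full}. This includes the case of crystals with at most
two slopes considered in \cite[Corollary~4.3]{descent}.

\end{document}
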